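\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ent}{\mathsf{H}}

\begin{document}

\title{Capacity of Deep Multi-source Relay Networks With Delayed Channel Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study layered fading networks with $K$ source-destination pairs in which the nodes learn each channel only after it has changed.
Relays can then no longer wait for a channel that undoes the interference.
The published schemes achieve of order $\sqrt K$ degrees of freedom (DoF), far below the bound $K/(1+\frac12+\cdots+\frac1K)$ that holds even when all transmitters cooperate.
We show that this bound is achieved exactly.
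For every $K$, a Gaussian network with at least $2K$ hops has the same DoF region as the $K$-antenna broadcast channel with delayed channel knowledge.
Over a finite field, we obtain the exact sum capacity when the channel matrices are invertible and their law is invariant under row and column permutations.
In our scheme, each hop spends its spare time making a small part of the data known to the whole next layer.
The idea extends to arbitrary fully connected memoryless hops.
Up to a factor $1+O(1/M)$, the multiple-unicast capacity region of an $M$-hop network is the intersection of the regions obtained by merging its sources and by merging its destinations.
\end{abstract}

\section{Introduction}
The capacity of a relay network carrying several unicast sessions is unknown in general.
Jeon and Chung \cite{JC} found that fading can make the problem tractable.
In a layered finite-field network, relays can store their signals until a channel occurs that undoes the earlier mixing, and for uniform fading this meets the cut-set bound.
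Shomorony and Avestimehr \cite{SA} proved that two-hop Gaussian networks also meet the cut-set bound in DoF.
Both results need transmitters that know the current channel, which is hard to arrange when fading is fast.

When channel state information (CSI) arrives late, the benchmark is due to Maddah-Ali and Tse \cite{MAT}.
A single transmitter with $K$ antennas and $K$ users achieves exactly $K/\eta_K$ DoF, where $\eta_K=1+\frac12+\cdots+\frac1K$.
It does so by reconstructing what each user overheard, which requires knowing all the messages.
For separate transmitters and one hop, the schemes in \cite{MJS,AGK,KC} achieve fewer than two DoF, and that in \cite{CSG} achieves of order $\sqrt K$.

With relays, the benchmark $4/3$ is reached for $K=2$ \cite{VV}.
Abdoli and Avestimehr \cite{AA} studied the $K$-user $2K$-hop network.
They achieved about $\log K/(2\log\log K)$ DoF and left open the gap to $K/\eta_K$.
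For three users they achieved $16/11$, against the bound $18/11$.

We close this gap.
With $M\ge2K$ hops, the sum DoF is exactly $K/\eta_K$, and the whole DoF region equals that of the broadcast channel (Theorem~\ref{thm:exact}).
The same theorem treats finite fields.
We also prove, for arbitrary memoryless hops, that the multiple-unicast problem in a deep network reduces to a single-source problem and a single-destination problem (Theorem~\ref{thm:general}).

The scheme rests on a comparison of three costs.
Passing one symbol per user across a hop in mixed form takes one slot.
Making these $K$ symbols known to every node of the next layer takes $K$ slots.
Once a layer knows them, it acts as a $K$-antenna transmitter and delivers them using $\eta_K$ slots of the last hop, and slightly fewer of each hop in between.
No hop can afford the second operation for all the data.
However, every hop except the last has time to spare, and each part of the data needs that operation only once.

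Several ingredients come from earlier work.
The upper bound and the delivery phase are adapted from \cite{MAT}.
Forwarding mixed symbols in place of the original ones, and assigning costly operations to different hops, were both used in \cite{AA}.
In a different setting, with two symmetric users and finite-precision CSI, Wang and Jafar \cite{WJ} found that the generalized DoF approach those of a broadcast channel as the depth grows.

\section{System Model}
\subsection{Layered Relay Networks}
There are $M+1$ layers of $K$ nodes each.
Node $k$ of layer $1$ is the $k$-th source, and node $k$ of layer $M+1$ is the $k$-th destination.
Hop $m$ connects layer $m$ to layer $m+1$.
Its input and output vectors at time $t$ are related by
\begin{equation}
\by_m[t]=\bH_m[t]\bx_m[t]+\mathbf z_m[t],
\end{equation}
where the $K\times K$ matrices $\bH_m[t]$ are i.i.d.\ over $m$ and $t$.
We consider two models.
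\begin{itemize}
\item (Finite field) All quantities lie in $\mathbb F_q$ and $\mathbf z_m[t]=0$.
The law of $\bH_m[t]$ is invariant under permutations of the rows and under permutations of the columns.
This includes the model of \cite{JC} with i.i.d.\ Bernoulli links.
\item (Gaussian) All quantities are complex.
The entries of $\bH_m[t]$ are i.i.d., with a density and a finite second moment $\mu$.
The noise entries are i.i.d.\ $\mathcal{CN}(0,1)$, and each node has expected average power at most $P$.
\end{itemize}
As in \cite{AA}, at time $t$ every node knows the matrices of all hops up to time $t-1$.

\subsection{Problem Statement}
Source $k$ has a uniformly distributed message $W_k$ of $nR_k$ bits, and the messages are independent.
In a code of length $n$, the input of a node at time $t$ is a function of the past channel matrices and of its message or its past received signals.
Destination $k$ estimates $W_k$ from its received signals and all channel matrices.

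We allow common randomness.
With finite alphabets it can be fixed to its best value.
In the Gaussian model it can be read from the channel matrices of one idle slot.

The capacity region $\mathcal C$ is the closure of the set of rate tuples for which the error probability can be made to vanish as $n\to\infty$.
The sum capacity $C_{\rm sum}$ is the largest sum rate in $\mathcal C$.
The DoF region is the closure of the set of limits of $\mathbf R(P)/\log P$ as $P\to\infty$, where $\mathbf R(P)$ lies in the capacity region at power $P$.

\subsection{Notations}
We write $[k]=\{1,\ldots,k\}$ and $\eta_k=\sum_{i=1}^k1/i$.
Let $\mathcal M$ be the set of $\mathbf d\in\mathbb R_+^K$ such that
\begin{equation}
\sum_{k=1}^K\frac{d_{\sigma(k)}}{k}\le1\quad\text{for all permutations $\sigma$ of $[K]$}.
\end{equation}
Averaging over $\sigma$ shows that the largest coordinate sum in $\mathcal M$ is $K/\eta_K$.
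In the finite-field model, $\pi_s$ is the probability that a given $s\times s$ submatrix of $\bH_m[t]$ is invertible.
For $K\ge2$ we define
\begin{equation}\label{eq:ca}
c=\eta_{K-1}+\frac1{K^2},\qquad a=\frac{K-c}{K-1}.
\end{equation}
Then $1<c<\eta_K<K$ and $0<a<1$.

\section{Cooperative Upper Bound}
The following is the bound of \cite{MAT}, applied to the last hop.
We give a proof that covers both models.

\begin{theorem}\label{thm:upper}
For every $M$, we have $\mathcal C\subseteq(\log q)\mathcal M$ in the finite-field model and $\mathcal C\subseteq\log(1+K^2\mu P)\mathcal M$ in the Gaussian model.
\end{theorem}
\begin{IEEEproof}
By symmetry it suffices to treat the identity permutation.
Let $\ent$ denote entropy or differential entropy, according to the model.
Let $Y_{[k]}$ collect the signals received by destinations $1,\ldots,k$.
Let $F_k$ collect $W_1,\ldots,W_k$, all channel matrices and the common randomness.
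Fano's inequality gives
\begin{equation}\label{eq:fano}
nR_k\le\ent(Y_{[k]}|F_{k-1})-\ent(Y_{[k]}|F_k)+o(n).
\end{equation}

Fix $k<K$.
For $\mathcal A\subseteq[k+1]$, let $\ent_t(\mathcal A)$ be the entropy of the time-$t$ outputs of the destinations in $\mathcal A$, given $F_k$ and the outputs of destinations $1,\ldots,k+1$ before time $t$.
The pair $(\bH_M[t],\mathbf z_M[t])$ is jointly independent of $\bx_M[t]$ and the other conditioning variables, and its rows are exchangeable.
Hence $\ent_t(\mathcal A)$ depends only on $|\mathcal A|$.
Han's inequality \cite{CT} then gives $\ent_t([k])/k\ge\ent_t([k+1])/(k+1)$.
Summing over $t$, and using that conditioning reduces entropy, we obtain
\begin{equation}\label{eq:han}
\frac{\ent(Y_{[k]}|F_k)}{k}\ge\frac{\ent(Y_{[k+1]}|F_k)}{k+1}.
\end{equation}

Divide \eqref{eq:fano} by $k$, sum over $k$ and apply \eqref{eq:han}:
\begin{equation*}
n\sum_{k=1}^K\frac{R_k}{k}\le\ent(Y_{[1]}|F_0)-\frac1K\ent(Y_{[K]}|F_K)+o(n).
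\end{equation*}
Over $\mathbb F_q$, the difference of entropies is at most $n\log q$.
In the Gaussian model, $\ent(Y_{[K]}|F_K)$ is at least the entropy of the last-hop noise.
The input is independent of the current channel, so by the Cauchy--Schwarz inequality each destination receives average power at most $1+K^2\mu P$.
The difference is therefore at most $n\log(1+K^2\mu P)$.
\end{IEEEproof}

\section{Transmission Scheme}
We describe the scheme as a noiseless linear procedure over $\mathbb F_q$ or $\mathbb C$.
Lemma~\ref{lem:impl} converts such a procedure into a code.

\begin{definition}
A \emph{protocol} is a finite list of steps, fixed in advance, each of which uses one hop.
In a step, each of the $K$ nodes at the input of the hop supplies one linear combination of the symbols it holds.
Let $\bx$ be the resulting vector.
\begin{itemize}
\item In a \emph{forward step}, node $k$ of the next layer obtains the $k$-th entry of $\bH\bx$.
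Here $\bH$ is an arbitrary invertible matrix, announced to all nodes after the step.
\item In a \emph{broadcast step}, every node of the next layer obtains all of $\bx$.
\end{itemize}
The coefficients of all linear combinations, including those used for decoding, are polynomials in the entries of the matrices announced so far and of their inverses.
The \emph{load} of a hop is its number of forward steps plus $K$ times its number of broadcast steps.
\end{definition}

\subsection{Two-user Four-hop Networks}
We illustrate the scheme for $K=2$ and $M=4$.
Suppose first that both nodes of some layer know four symbols for each destination.
They send the symbols of user $1$ to the destinations by forward steps, two at a time.
Destination $2$ overhears two combinations $v_1,v_2$, which destination $1$ needs.
The same is done for user $2$, and destination $1$ overhears $w_1,w_2$.

The sums $v_1+w_1$ and $v_2+w_2$ now allow both destinations to decode.
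Since both destinations want both sums, the sums may be mixed with each other on the way.
They cross each intermediate hop in one forward step, and only the last hop needs a broadcast step.
Per symbol of each user, the load is $3/2$ on the last hop and $5/4$ on the others.

At the start, no layer knows all the data.
Split the data into three parts of relative sizes $\frac12,\frac14,\frac14$.
Part $m$ travels by forward steps to layer $m$, is broadcast on hop $m$, and is then delivered from layer $m+1$ as above.
The loads of the first three hops are
\begin{gather*}
\tfrac12+2\cdot\tfrac12=\tfrac32,\qquad
\tfrac14+2\cdot\tfrac14+\tfrac54\cdot\tfrac12=\tfrac{11}8,\\
2\cdot\tfrac14+\tfrac54\cdot\tfrac34=\tfrac{23}{16}.
\end{gather*}
None exceeds the load $3/2$ of the last hop, so the bound $2/\eta_2=4/3$ is met.

\subsection{General Multihop Networks}
\subsubsection{Block Markov implementation}
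We first show that the largest load determines the rate.

\begin{lemma}\label{lem:impl}
Suppose that a protocol delivers $L$ symbols from every source to its destination, with load at most $\tau L$ on every hop.
Then all users simultaneously achieve the rate $(\pi_K/\tau)\log q$ in the finite-field model, and $1/\tau$ DoF in the Gaussian model.
\end{lemma}
\begin{IEEEproof}
Fix $\epsilon>0$, and let $Q$ be the number of steps.
A \emph{block} consists of $B$ copies of the protocol, run on independent data.
Each step is executed for the $B$ copies together.

Consider the finite-field model, with $\pi=\pi_K>0$.
In a forward step, each of the $B$ vectors is sent repeatedly until it meets an invertible matrix.
Delayed CSI suffices for this.
By the law of large numbers, $(1+\epsilon)B/\pi$ slots are enough with probability tending to one as $B\to\infty$.

In a broadcast step, each node maps its $B$ symbols to a word of length $(1+\epsilon)KB/\pi$ in its own random codebook with i.i.d.\ uniform entries.
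All nodes transmit at once.
Fix a receiver and a nonempty set $\mathcal A$ of senders.
The receiver's row is nonzero with probability at least $\pi$.
By invariance under column permutations, it has a nonzero entry in $\mathcal A$ with probability at least $\pi|\mathcal A|/K$.
With probability tending to one, this occurs in at least $(1+\epsilon/2)B|\mathcal A|$ slots.
A wrong tuple that differs from the true one exactly on $\mathcal A$ then produces the same received word with probability at most $q^{-(1+\epsilon/2)B|\mathcal A|}$.
There are fewer than $q^{B|\mathcal A|}$ such tuples.
By the union bound, every receiver decodes reliably, whatever symbols were sent.

Now send $N$ blocks in $N+Q-1$ rounds, with block $b$ executing step $i$ in round $b+i-1$.
Every step depends only on earlier rounds, so the scheme is causal.
A round contains each step at most once, and different hops operate in parallel.
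Hence a round takes at most $(1+\epsilon)\tau LB/\pi$ slots, apart from rounding.
Letting $B\to\infty$, then $N\to\infty$, then $\epsilon\to0$ gives the claimed rate.

In the Gaussian model, call a matrix $\bH$ good if $\|\bH\|$, $\|\bH^{-1}\|$ and the reciprocal magnitudes of all its entries are at most $A$.
Choose $A$ so that a matrix is good with probability at least $1/(1+\epsilon)$.
A forward step is repeated until the matrix is good.
In a broadcast step the $K$ nodes transmit one at a time, each until the matrix is good, and the receivers divide by the channel gain.
We use the same schedule, with $(1+\epsilon)^2\tau LB$ slots per round.
If a step overruns its share of the slots, all nodes stop.
This event depends only on the channels, and has probability at most $\epsilon$ for large $B$.

The nodes apply the linear operations of the protocol to their noisy signals.
Each transmitted signal and each final estimate equals its noiseless value plus a linear combination of noise samples.
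The good matrices form a compact set of invertible matrices, so all coefficients are bounded independently of $P$.
Thus there is a constant $\kappa$ with the following two properties.
For large $P$, i.i.d.\ $\mathcal{CN}(0,P/\kappa)$ source symbols satisfy all power constraints.
If no step overruns, every estimate has mean square error at most $\kappa$.
The $NBL$ symbols of a source therefore have mutual information at least $(1-\epsilon)NBL\log(P/\kappa^2)$ with their estimates, given the channels.
Random coding over independent repetitions of the whole schedule achieves this amount.
Letting $P\to\infty$, then $N\to\infty$, then $\epsilon\to0$ gives $1/\tau$ DoF.
\end{IEEEproof}

\subsubsection{Delivery from a cooperating layer}
The next lemma is a variant of the scheme in \cite{MAT}.
It needs nothing from the channel matrices except invertibility, and it loads the intermediate hops strictly less than the last one.

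\begin{lemma}\label{lem:deliver}
Let $K\ge2$ and $\ell\le M$.
Suppose that every node of layer $\ell$ holds the same $KL$ symbols, $L$ for each destination.
There is a protocol that delivers them with load at most $\eta_KL+O(1)$ on hop $M$, and at most $cL+O(1)$ on each of the hops $\ell,\ldots,M-1$.
The $O(1)$ terms depend only on $K$.
\end{lemma}
\begin{IEEEproof}
In a \emph{pass}, layer $\ell$ sends a vector $\bx$ of $K$ symbols, one per node, by one forward step on each of the hops $\ell,\ldots,M$.
Destination $k$ obtains the entry $y_k$ of $\by=\mathbf G\bx$, where $\mathbf G$ is invertible.
After the pass, every node of layer $\ell$ knows $\mathbf G$ and can compute all of $\by$.

The nodes of layer $\ell$ keep a queue $\mathcal Q_S$ for every nonempty $S\subseteq[K]$.
It holds symbols to be delivered to all destinations in $S$.
Initially $\mathcal Q_{\{k\}}$ holds the $L$ symbols for destination $k$, and the other queues are empty.
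For $j=1,\ldots,K-1$, phase $j$ has two parts.
\begin{itemize}
\item (Transmission) For each $S$ with $|S|=j$, repeat the following while $\mathcal Q_S$ holds at least $K$ symbols.
Remove $K$ symbols and send them in a pass.
Append to $\mathcal Q_S$ the $j-1$ differences $y_k-y_{\min S}$, $k\in S\setminus\{\min S\}$.
For each $l\notin S$, append $y_l$ to a list $\mathcal L_{S,l}$.
When fewer than $K$ symbols remain in $\mathcal Q_S$, move them to $\mathcal Q_{[K]}$.
\item (Combining) By symmetry, all lists of this phase have the same length $t_j$.
For each $T$ with $|T|=j+1$ and each $i\in[t_j]$, let $v_l$ be the $i$-th entry of $\mathcal L_{T\setminus\{l\},l}$, for $l\in T$.
Append to $\mathcal Q_T$ the $j$ differences $v_l-v_{\min T}$, $l\in T\setminus\{\min T\}$.
\end{itemize}
Finally, $\mathcal Q_{[K]}$ is padded with zeros and split into vectors of length $K$.
Each vector is sent by forward steps on hops $\ell,\ldots,M-1$ and by a broadcast step on hop $M$.
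The list of steps does not depend on the channel matrices.

We claim that every destination $k\in S$ recovers every symbol ever placed in $\mathcal Q_S$.
We use downward induction on $|S|$.
For $S=[K]$, each destination inverts the product of the matrices of the forward steps.

Let $|S|<K$.
For $l\notin S$, put $T=S\cup\{l\}$.
By induction, destination $k$ recovers the differences placed in $\mathcal Q_T$.
It also knows each $v_k$, which is one of its own observations.
Hence it recovers each $v_l$, that is, the whole list $\mathcal L_{S,l}$.
It also recovers the symbols moved from $\mathcal Q_S$ to $\mathcal Q_{[K]}$.

Now consider the passes for $S$ in reverse order.
The differences appended by a pass were either moved to $\mathcal Q_{[K]}$ or sent in a later pass, so destination $k$ knows them.
Together with its own $y_k$, they give $y_{k'}$ for all $k'\in S$.
The lists give the other entries of $\by$, and $\bx=\mathbf G^{-1}\by$.
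This proves the claim.

It remains to count the steps.
A pass in phase $j$ shortens its queue by $K-j+1$.
Hence $Kt_1\le L$, and $(K-j)t_{j+1}\le jt_j$ for $j\le K-2$.
By induction,
\begin{equation*}
t_j\le\frac{L}{j\binom Kj}.
\end{equation*}
Phase $j$ therefore has at most $L/j$ passes, and all phases together have at most $\eta_{K-1}L$.
The queue $\mathcal Q_{[K]}$ receives $(K-1)t_{K-1}\le L/K$ differences and fewer than $K2^K$ moved symbols.
It thus yields at most $L/K^2+O(1)$ vectors.
Each adds $1$ to the load of an intermediate hop and $K$ to the load of hop $M$.
The totals are $cL+O(1)$ and $\eta_KL+O(1)$.
\end{IEEEproof}

\subsubsection{Balancing the load of each hop}\label{sec:balance}
Let $M\ge2$.
Group the source data into $L$ vectors, each containing one symbol of every source.
Choose
\begin{equation*}
1=u_0\ge u_1\ge\cdots\ge u_{M-1}=0
\end{equation*}
such that every $u_mL$ is an integer.
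For $m\in[M-1]$, assign $(u_{m-1}-u_m)L$ of the vectors to \emph{stream} $m$.

Each vector of stream $m$ crosses hops $1,\ldots,m-1$ by forward steps and hop $m$ by a broadcast step.
Every node of layer $m+1$ then holds a known invertible transform of the vector, and recovers the vector itself.
The stream is delivered from there by Lemma~\ref{lem:deliver} with $\ell=m+1$.

Up to terms bounded independently of $L$, the load of hop $M$ is at most $\eta_KL$.
The load of hop $m<M$ is at most $\lambda_mL$, where
\begin{align}
\lambda_m&=u_m+K(u_{m-1}-u_m)+c(1-u_{m-1})\nonumber\\
&=c+(K-1)(au_{m-1}-u_m).\label{eq:load}
\end{align}
The three terms in the first line come from the streams with index greater than, equal to and less than $m$.

\section{Achievable Rate Region}
\subsection{Linear Networks}
Equalizing the loads in \eqref{eq:load} gives an achievable rate at every depth.

\begin{theorem}\label{thm:rate}
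Let $K,M\ge2$, let $c$ and $a$ be as in \eqref{eq:ca}, and let
\begin{equation}
\tau=\max\Big\{\eta_K,\;c+\frac{c-1}{a^{1-M}-1}\Big\}.
\end{equation}
All users simultaneously achieve the rate $(\pi_K/\tau)\log q$ in the finite-field model, and $1/\tau$ DoF in the Gaussian model.
\end{theorem}
\begin{IEEEproof}
In Section~\ref{sec:balance}, take
\begin{equation*}
u_m=\frac{a^m-a^{M-1}}{1-a^{M-1}}.
\end{equation*}
These numbers are rational and decrease from $u_0=1$ to $u_{M-1}=0$.
They satisfy
\begin{equation*}
au_{m-1}-u_m=\frac{1-a}{a^{1-M}-1}.
\end{equation*}
Since $(K-1)(1-a)=c-1$, equation \eqref{eq:load} gives $\lambda_m=c+(c-1)/(a^{1-M}-1)$ for every $m<M$.
All loads are therefore at most $\tau L+O(1)$.
Apply Lemma~\ref{lem:impl}, and let $L\to\infty$ through multiples of the denominators of the $u_m$.
\end{IEEEproof}

Because $c<\eta_K$, the last hop becomes the bottleneck at a finite depth.
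The scheme then meets the upper bound.

\begin{theorem}\label{thm:exact}
Suppose that $M\ge2K$.
\begin{enumerate}
\item In the Gaussian model, the DoF region is $\mathcal M$. In particular, the sum DoF is exactly
\begin{equation*}
\frac{K}{1+\frac12+\cdots+\frac1K}.
\end{equation*}
\item In the finite-field model,
\begin{equation*}
\pi_K\frac{K}{\eta_K}\log q\le C_{\rm sum}\le\frac{K}{\eta_K}\log q
\end{equation*}
and
\begin{equation*}
\Big(\min_{s\le K}\pi_s\Big)(\log q)\mathcal M\subseteq\mathcal C\subseteq(\log q)\mathcal M.
\end{equation*}
If the channel matrices are invertible with probability one, then $C_{\rm sum}=(K/\eta_K)\log q$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The upper bounds follow from Theorem~\ref{thm:upper}.
For one user, forward steps alone give load $1=\eta_1$ per symbol.
For $K\ge2$ we show that $\tau=\eta_K$ in Theorem~\ref{thm:rate}.
Put $g=c-1$.
Since $\eta_K-c=(K-1)/K^2$, we need
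\begin{equation}\label{eq:depth}
a^{1-M}\ge1+\frac{gK^2}{K-1}.
\end{equation}
The left side increases with $M$.
For $K\le5$, the table shows a value of $M\le2K$ for which \eqref{eq:depth} holds.
\begin{center}
\begin{tabular}{c|cccc}
$K$&2&3&4&5\\\hline
$a$&$3/4$&$25/36$&$101/144$&$863/1200$\\
right side of \eqref{eq:depth}&$2$&$15/4$&$52/9$&$385/48$\\
$M$&4&5&6&8\\
$a^{1-M}$ exceeds&2.3&4.2&5.8&10
\end{tabular}
\end{center}

Let $K\ge6$ and $M\ge2K$.
We have $a=1-g/(K-1)\le e^{-g/(K-1)}$, so
\begin{equation*}
a^{1-M}-1\ge e^{2g}-1=2e^g\sinh g\ge2g\,e^{\eta_{K-1}-1}.
\end{equation*}
It therefore suffices that
\begin{equation*}
f(K):=2e^{\eta_{K-1}-1}\frac{K-1}{K^2}\ge1.
\end{equation*}
We have $f(6)=e^{77/60}/3.6>1$, because $\ln3.6<1.281<77/60$.
Moreover, $e^{1/K}\ge(K+1)/K$ gives
\begin{equation*}
\frac{f(K+1)}{f(K)}=\frac{e^{1/K}K^3}{(K+1)^2(K-1)}\ge\frac{K^2}{K^2-1}>1.
\end{equation*}
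This proves \eqref{eq:depth}, and hence the statements on the sum rate.

For the regions, let $S$ be a set of $s$ users.
In every layer, silence the nodes whose index is not in $S$.
What remains is an $s$-user network of the same type with $M\ge2s$ hops.
So every user in $S$ achieves $1/\eta_s$ DoF, or the rate $(\pi_s/\eta_s)\log q$.

Take $\mathbf d\in\mathcal M$.
Relabel the users so that $d_1\ge\cdots\ge d_K$, and put $d_{K+1}=0$.
Serve the set $[s]$ during a fraction $(d_s-d_{s+1})\eta_s$ of the time.
These fractions sum to $\sum_kd_k/k\le1$.
User $k$ obtains $\sum_{s\ge k}(d_s-d_{s+1})=d_k$ DoF, or a rate of at least $(\min_s\pi_s)d_k\log q$.
\end{IEEEproof}

\begin{remark}
The table shows that five hops give three users exactly $18/11$ DoF.
Theorem~\ref{thm:exact} also holds if the relay layers have more than $K$ nodes.
The extra nodes stay silent, and in Theorem~\ref{thm:upper} only the constant multiplying $P$ changes.
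If every source has a message for every destination, the sum DoF is still $K/\eta_K$.
For the converse, let $W_k$ denote all messages for destination $k$.
\end{remark}

\begin{remark}
For the i.i.d.\ uniform fading of \cite{JC}, $\pi_s=\prod_{i=1}^s(1-q^{-i})$.
This is at least $1-1/(q-1)$, and it exceeds $0.288$ for $q=2$.
In that model Theorem~\ref{thm:exact} gives the capacity region within a factor that is independent of $K$ and $M$ and tends to one as $q$ grows.
We do not determine it exactly for fixed $q$.
We also do not determine the smallest depth at which the DoF region equals $\mathcal M$.
For $K=2$, two hops already give the sum DoF \cite{VV}.
\end{remark}

\subsection{General Memoryless Hops}
Dividing the data into streams does not depend on linearity.
We now let the relay layers have arbitrary sizes, and let the hops be arbitrary independent memoryless channels with finite alphabets.
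Each hop may have an i.i.d.\ state, which all nodes learn after the slot.
A constant state gives networks without CSI.

Let $\mathcal C_{\rm MAC}$ be the capacity region when the $K$ destinations are merged into one node.
Let $\mathcal C_{\rm BC}$ be the capacity region when the $K$ sources are merged into one node.
These are networks with a single destination and a single source, respectively, the kinds studied in \cite{ADT,KRV}.

Let $\beta$ be the infimum of the numbers $b$ with the following property.
On every hop $m<M$, in $\lceil bn\rceil$ slots, all nodes of layer $m$ can each convey $n$ independent uniform symbols of their input alphabet to all nodes of layer $m+1$, with vanishing error probability.
By time division, $\beta$ is finite whenever every node has a link of positive capacity to every node of the next layer.
For identical hops, $\beta$ does not depend on $M$.

\begin{theorem}\label{thm:general}
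If $M\ge2$ and $\beta<\infty$, then
\begin{equation*}
\frac{M-1}{M-1+\beta}\,(\mathcal C_{\rm MAC}\cap\mathcal C_{\rm BC})\subseteq\mathcal C\subseteq\mathcal C_{\rm MAC}\cap\mathcal C_{\rm BC}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Merging nodes cannot shrink the capacity region, which gives the second inclusion.
For the first, let $\mathbf R$ be achievable in both merged networks.
Take a MAC code and a BC code of length $n$, with the same message sets and vanishing error probabilities.
Fix $b>\beta$.

A \emph{frame} consists of $M-1$ intervals of $n$ slots, followed by a final interval of $\lceil bn\rceil$ slots.
In each frame, every stream $m\in[M-1]$ takes a fresh tuple of messages and treats it as follows.
\begin{enumerate}
\item In the $m$-th interval, the MAC code is run on hops $1,\ldots,m-1$.
The nodes of layer $m$ compute the inputs that the code prescribes for them, but store these inputs instead of sending them.
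The states of hops $m,\ldots,M$ to which the code refers are drawn from the common randomness.
\item In the final interval, hop $m$ conveys the stored inputs to every node of layer $m+1$.
The inputs are first made independent and uniform by adding uniform keys, drawn from the common randomness, modulo the alphabet size.
\item Every node of layer $m+1$ simulates hops $m,\ldots,M$, the later relays and the merged decoder.
It uses the states from step 1 and draws the channel noise from the common randomness.
It thus obtains estimates of all the messages.
\item In the $m$-th interval of the next frame, every node of layer $m+1$ simulates the merged encoder of the BC code on these estimates, together with hops $1,\ldots,m$ and their relays.
The simulated states and noise come from the common randomness.
The node then transmits the inputs that the BC code prescribes for it.
The later layers follow the BC code on hops $m+1,\ldots,M$.
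\end{enumerate}

Steps 1 and 4 use disjoint hops, so they can share the $m$-th interval.
In the final interval, different streams use different hops.
Thus the schedule has no conflicts.

Signals flow only forward, and all real and simulated states are available to every node at the times the codes require.
Hence, if step 2 succeeds, steps 1--3 reproduce the MAC code exactly.
If that code decodes correctly, all nodes of layer $m+1$ run the same simulation on the true messages, and step 4 reproduces the BC code exactly.
The error probability of a stream is therefore at most the sum of three terms that vanish as $n\to\infty$.

In $N+1$ frames, user $k$ delivers $N(M-1)nR_k$ bits.
Letting $n\to\infty$, then $N\to\infty$, then $b\to\beta$ shows that $\frac{M-1}{M-1+\beta}\mathbf R\in\mathcal C$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{JC}
S.-W. Jeon and S.-Y. Chung, ``Sum capacity of multi-source linear finite-field relay networks with fading,'' arXiv:0905.1543, 2009.

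\bibitem{SA}
I. Shomorony and A. S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014; arXiv:1210.2143.

\bibitem{MAT}
M. A. Maddah-Ali and D. Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.

\bibitem{MJS}
H. Maleki, S. A. Jafar, and S. Shamai, ``Retrospective interference alignment,'' arXiv:1009.3593, 2010.

\bibitem{AGK}
M. J. Abdoli, A. Ghasemi, and A. K. Khandani, ``On the degrees of freedom of $K$-user SISO interference and X channels with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013; arXiv:1109.4314.

\bibitem{KC}
M. G. Kang and W. Choi, ``Ergodic interference alignment with delayed feedback,'' arXiv:1303.3100, 2013.

\bibitem{CSG}
D. Castanheira, A. Silva, and A. Gameiro, ``Retrospective interference alignment: Degrees of freedom scaling with distributed transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.

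\bibitem{VV}
C. S. Vaze and M. K. Varanasi, ``The degrees of freedom of the $2\times2\times2$ interference network with delayed CSIT and with limited Shannon feedback,'' in \emph{Proc. Allerton Conf. Communication, Control, and Computing}, 2011.

\bibitem{AA}
M. J. Abdoli and A. S. Avestimehr, ``Layered interference networks with delayed CSI: DoF scaling with distributed transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014; arXiv:1302.4788.

\bibitem{WJ}
J. Wang and S. A. Jafar, ``Sum-GDoF of symmetric multi-hop interference channel under finite precision CSIT using aligned-images sumset inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.

\bibitem{CT}
T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006, Sec. 17.6.

\bibitem{ADT}
A. S. Avestimehr, S. N. Diggavi, and D. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.

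\bibitem{KRV}
S. Kannan, A. Raja, and P. Viswanath, ``Approximately optimal wireless broadcasting,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\end{thebibliography}

\end{document}
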